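\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lp}{\underline{p}}
\newcommand{\lowq}{\underline{q}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[A short proof of blowup in indirect chemotaxis]
{A short proof of finite-time blowup for indirect chemotaxis
in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radial solutions of the J\"ager-Luckhaus chemotaxis system
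with indirect signal production in the unit ball of $\mathbb R^4$.
Mao, Liu and Li (2025) proved that concentrated initial data of any cell
mass above $64\pi^2$ blow up in finite time. We give a short proof of
their theorem which quotes nothing but local existence. It uses a change
of unknowns that removes the nonlocal term and makes the origin an
interior point. The same argument shows that
\begin{itemize}
\item blowup occurs for every positive initial mass of the signal
producer, and within any prescribed time;
\item boundedness below $64\pi^2$ follows without a Lyapunov functional
or the Adams inequality.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

We study the blowup of radial solutions to the chemotaxis system
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v-\mu(t)+w, & x\in\Omega,\ t>0,\\
w_t=\Delta w-\delta w+u, & x\in\Omega,\ t>0,\\
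\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad w(\cdot,0)=w_0, & x\in\Omega,
\end{cases}
\end{equation}
where $\mu(t):=|\Omega|^{-1}\int_\Omega w(\cdot,t)\dd x$. Throughout,
$\Omega=B_1\subset\mathbb R^4$, the constant $\delta>0$ is fixed, and
\begin{equation}\label{data}
u_0,w_0\in W^{1,\infty}(\Omega)\text{ are nonnegative and radial.}
\end{equation}
Cells of density $u$ are attracted by a signal $v$, which is secreted by a
second population $w$. We write $\Tm$ for the maximal existence time of
the classical solution, see Proposition~\ref{prop:local}.

When the cells secrete the signal themselves, the critical dimension is
two. J\"ager and Luckhaus~\cite{JL} obtained blowup in a disk by placing a
shrinking profile below the mass distribution function, and
Nagai~\cite{Nagai} located the radial threshold at $8\pi$ by a moment
method. Indirect production changes this picture. If $w$ does not diffuse,
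planar solutions are global and a critical mass governs blowup in infinite
time~\cite{TW17}. If $w$ diffuses, the critical dimension is four and the
critical mass is $64\pi^2$, as Fujie and Senba~\cite{FS17,FS19} found for
the fully parabolic model.

Tao and Winkler~\cite{TW25} observed that the mass distribution functions
of $u$ and $w$ in \eqref{sys} satisfy a cooperative system. They proved a
comparison principle for it and deduced blowup for supercritical
nonlinearities. The critical case was settled by Mao, Liu and
Li~\cite{MLL}:
\begin{itemize}
\item radial solutions with $\int_\Omega u_0\dd x<64\pi^2$ are global and
bounded;
\item at each mass above $64\pi^2$, some radial solutions form a Dirac
mass in finite time.
\end{itemize}
More recently, Soga~\cite{Soga} applied mass functions and comparison to a
related Cauchy problem in dimensions $n\ge5$. Finite-time blowup for the
fully parabolic model in dimension four was obtained in~\cite{MLL26} from
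energy-dissipation estimates.

\subsection*{Main results}

Our purpose is a simpler proof of the main theorem of~\cite{MLL}.

\begin{theorem}[{\cite[Theorem~1.3]{MLL}}]\label{thm:main}
Let $m>64\pi^2$ and $\kappa>0$. There are $T\in(0,\infty)$ and
nonnegative, increasing, concave functions
$M^{(u)},M^{(w)}\in C^1([0,1])$ with $M^{(u)}(0)=M^{(w)}(0)=0$ and
\begin{equation}\label{ends}
M^{(u)}(1)<m,\qquad
16\pi^2<M^{(w)}(1)<16\pi^2\cdot\frac{1+2\kappa}{1+\kappa},
\end{equation}
which have the following property. If $(u_0,w_0)$ satisfies \eqref{data},
\begin{equation}\label{masses}
\int_\Omega u_0\dd x=m,\qquad
\int_\Omega w_0\dd x\le16\pi^2\Big(1+\kappa+\frac1\kappa\Big)
\end{equation}
and
\begin{equation}\label{concentration}
\int_{B_{s^{1/4}}}u_0\dd x\ge M^{(u)}(s),\qquad
\int_{B_{s^{1/4}}}w_0\dd x\ge M^{(w)}(s)
\qquad\text{for all }s\in(0,1),
\end{equation}
then the solution of \eqref{sys} blows up at a time $\Tm\le T$.
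\end{theorem}

With no extra work, the proof gives a stronger criterion, in which $w_0$
is bounded from below only on an arbitrarily small ball.

\begin{theorem}\label{thm:local}
Let $m>64\pi^2$, $8<b<m/(8\pi^2)$, $\Lambda>0$ and $\varrho\in(0,1]$.
There is $T_0>0$ such that the following holds for each $T\in(0,T_0)$.
If $(u_0,w_0)$ satisfies \eqref{data}, $\int_\Omega u_0\dd x=m$,
$\int_\Omega w_0\dd x\le\Lambda$ and
\begin{align}
\int_{B_r}u_0\dd x&\ge\frac{mr^4(r^2+3T^2)}{(r^2+T^2)^3}
&&\text{for all }r\in(0,1),\label{hyp:u}\\
\int_{B_r}w_0\dd x&\ge\frac{2\pi^2br^4}{r^2+T^2}
&&\text{for all }r\in(0,\varrho),\label{hyp:w}
\end{align}
then $\Tm\le T$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} requires $\int_\Omega w_0\dd x>16\pi^2$, and
\cite[Remark~1.4]{MLL} expects this restriction to be technical.
Theorem~\ref{thm:local} confirms it. Given $\Lambda>0$, take
$\varrho<1/2$ with $8\pi^2b\varrho^2<\Lambda$, and any $T\in(0,T_0)$.
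The function $2b(|x|^2+2T^2)(|x|^2+T^2)^{-2}$ gives equality in
\eqref{hyp:w}, so its mass in $B_{2\varrho}$ is less than $\Lambda$.
Cutting it off between the radii $\varrho$ and $2\varrho$ and adding a
positive constant, we get an admissible $w_0$ of mass $\Lambda$. The
multiple of $(|x|^2+T^2)^{-4}$ with mass $m$ in $\Omega$ is an admissible
$u_0$.
\end{remark}

\begin{remark}
Our proof is still a comparison argument. The cooperative structure is due
to~\cite{TW25}. The idea of shrinking the explicit steady state while
lowering its amplitude is taken from~\cite{MLL}, which builds
on~\cite{JL}. We simplify the argument in three ways.
\begin{itemize}
\item The second unknown is $-v_r/r$ instead of the mass distribution
of $w$. Then $\mu(t)$ drops out and the boundary values are constant.
\item We average over balls instead of integrating, as is customary for
the parabolic-elliptic Keller-Segel system (see for instance~\cite{SW}).
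The origin is then an interior point and all inequalities can be kept
strict. A few lines of calculus (Lemma~\ref{le:contact}) replace the
comparison principle for degenerate systems~\cite[Lemma~3.2]{TW25}
on which \cite{MLL} relies.
\item We subtract a large constant $K$ from the second component of the
subsolution. It absorbs the degradation term, the boundary condition and
the mean of $w_0$ at once. No coupled exponential amplitudes are needed:
one fixes $b$, takes $K$ large and then $T$ small.
\end{itemize}
\end{remark}

The two complementary results~\cite[Propositions~1.5 and~1.6]{MLL} also
have short proofs in these variables. They play no part in the proofs of
the theorems above.

\begin{proposition}\label{prop:bounded}
Assume \eqref{data}. If
$\sup_{0<t<\Tm}\int_{B_\varrho}u(\cdot,t)\dd x<64\pi^2$ for some
$\varrho\in(0,1]$, then $\Tm=\infty$ and $u$ is bounded. This applies in
particular when $\int_\Omega u_0\dd x<64\pi^2$.
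\end{proposition}

\begin{proposition}\label{prop:collapse}
Assume \eqref{data} and $\Tm<\infty$. As $t\uparrow\Tm$, the measures
$u(\cdot,t)$ converge weakly-$*$ on $\overline\Omega$ to
$m_\star\delta_0+f$, where $\delta_0$ is the Dirac measure at the origin,
$m_\star\ge64\pi^2$ and
$0\le f\in L^1(\Omega)\cap C^0(\overline\Omega\setminus\{0\})$.
\end{proposition}

Section~\ref{sec:blowup} contains the whole proof of
Theorems~\ref{thm:main} and~\ref{thm:local}. The two propositions are
proved in Sections~\ref{sec:bounded} and~\ref{sec:collapse}.

\section{Finite-time blowup}\label{sec:blowup}

\subsection{Preliminaries}

The only result quoted in this section is local existence
\cite[Lemma~2.1]{TW25}. The radial symmetry follows from uniqueness.

\begin{proposition}\label{prop:local}
Under \eqref{data}, there are $\Tm\in(0,\infty]$ and a unique classical
solution of \eqref{sys} with $\int_\Omega v\dd x=0$ and
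\[
u,w\in C^0(\overline\Omega\times[0,\Tm))\cap
C^{2,1}(\overline\Omega\times(0,\Tm)),\qquad
v\in C^{2,0}(\overline\Omega\times(0,\Tm)).
\]
It is radial, and $u,w\ge0$. If $\Tm<\infty$, then
$\limsup_{t\uparrow\Tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{proposition}

Put $m:=\int_\Omega u_0\dd x$ and $M:=m/(2\pi^2)$, so that the critical
mass corresponds to $M=32$. As $|\Omega|=\pi^2/2$, integrating the first
and third equations of \eqref{sys} gives
\begin{equation}\label{mu}
\int_\Omega u(\cdot,t)\dd x=m,\qquad \mu'=-\delta\mu+4M.
\end{equation}
We regard radial functions as even functions of $r\in[-1,1]$ and define
\[
\cA f(r):=\int_0^1\theta^3f(\theta r)\dd\theta,\qquad
Lf:=f_{rr}+\frac5rf_r,
\]
where $Lf(0)$ is the limit $6f_{rr}(0)$. Thus
$\cA f(r)=(2\pi^2r^4)^{-1}\int_{B_r}f\dd x$ for $r>0$, and $L$ is the
radial Laplacian of $\mathbb R^6$. Our unknowns are
\[
p:=\cA u,\qquad q:=\cA(w-\mu).
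\]
They are even in $r$, continuous on $[-1,1]\times[0,\Tm)$ and of class
$C^{2,1}$ for $t>0$.

\begin{lemma}\label{le:system}
We have $u=rp_r+4p$ and $v_r=-rq$. In $[-1,1]\times(0,\Tm)$,
\begin{equation}\label{PQ}
\begin{aligned}
\cP(p,q)&:=p_t-Lp-(rp_r+4p)q=0,\\
\cQ(p,q)&:=q_t-Lq+\delta q-p+M=0,
\end{aligned}
\end{equation}
and $p(\pm1,t)=M$, $q(\pm1,t)=0$.
\end{lemma}

\begin{proof}
By evenness and continuity it suffices to consider $r>0$. From
$r^4\cA f=\int_0^r\rho^3f\dd\rho$ we get $f=r(\cA f)_r+4\cA f$.
Differentiating again gives $L\cA f=f_r/r=\cA\Delta f$. In particular
$q=-\cA\Delta v=-v_r/r$, and so
$\cA(\nabla\cdot(u\nabla v))=uv_r/r=-uq$. Now apply $\cA$ to the first
equation of \eqref{sys} and to
\[
(w-\mu)_t=\Delta(w-\mu)-\delta(w-\mu)+u-4M,
\]
which holds by \eqref{mu}. Since $\cA1=1/4$, this yields \eqref{PQ}. The
boundary values express $\int_\Omega u\dd x=m$ and
$\int_\Omega(w-\mu)\dd x=0$.
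\end{proof}

Strict differential inequalities prevent two ordered pairs from touching.

\begin{lemma}\label{le:contact}
Let $R\in(0,1]$ and $S\in(0,\infty]$. Let $p_1,q_1,p_2,q_2$ be even in
$r$, continuous on $[-R,R]\times[0,S)$ and of class $C^{2,1}$ in
$D:=(-R,R)\times(0,S)$. Suppose that in $D$ we have
$r(p_1)_r+4p_1\ge0$, $\cQ(p_1,q_1)<\cQ(p_2,q_2)$, and
\[
\cP(p_1,q_1)<\cP(p_2,q_2)\quad\text{wherever }p_1=p_2.
\]
If $p_1<p_2$ and $q_1<q_2$ hold for $t=0$ and for $|r|=R$, then they hold
in $[-R,R]\times[0,S)$.
\end{lemma}

\begin{proof}
Put $y:=p_2-p_1$ and $z:=q_2-q_1$. If the claim fails, there is a first
time at which $y$ or $z$ has a zero. This zero lies in $D$, and $y,z\ge0$
up to that time. If it is a zero of $y$, then $y_t\le0$, $y_r=0$ and
$Ly\ge0$ there, so
\[
\cP(p_2,q_2)-\cP(p_1,q_1)=y_t-Ly-\big(r(p_1)_r+4p_1\big)z\le0.
\]
If it is a zero of $z$, then in the same way
$\cQ(p_2,q_2)-\cQ(p_1,q_1)=z_t-Lz-y\le0$. Both cases contradict the
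hypotheses.
\end{proof}

\subsection{Stationary solutions}

For $\lambda>0$ let
\[
\sigma:=\frac1{r^2+\lambda},\qquad
\varphi:=\sigma^2+2\lambda\sigma^3=\frac{r^2+3\lambda}{(r^2+\lambda)^3}.
\]
Note that $\varphi\ge\sigma^2$, and that $\sigma<1$ and $\varphi<1$ at
$r=\pm1$. From $\sigma_r=-2r\sigma^2$, $\sigma_\lambda=-\sigma^2$ and
$r^2\sigma=1-\lambda\sigma$ we find
\begin{equation}\label{identities}
L\sigma=-4\varphi,\qquad
\varphi_\lambda=-6\lambda\sigma^4,\qquad
r\varphi_r+4\varphi=12\lambda^2\sigma^4,\qquad
L\varphi=-96\lambda^2\sigma^5.
\end{equation}
The fourth identity is the derivative of the third, divided by $r$. Hence,
if $a$ and $\lambda$ depend on $t$ and $b,k$ are constants, then
\begin{align}
\cP(a\varphi,b\sigma+k)&=a'\varphi-6a\lambda\lambda'\sigma^4
-12a\lambda^2\sigma^4\big((b-8)\sigma+k\big),\label{P}\\
\cQ(a\varphi,b\sigma+k)&=-b\lambda'\sigma^2-(a-4b)\varphi
+\delta(b\sigma+k)+M.\label{Q}
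\end{align}
The critical mass appears here through the values $b=8$ and $a=4b=32$.
They correspond to the steady states $u=384\lambda^2\sigma^4$ in
$\mathbb R^4$ used in~\cite{FS17,MLL}.

\subsection{Construction of exploding subsolutions}

\begin{lemma}\label{le:sub}
Let $8<b<M/4$ and $\eta:=(M-4b)/2$. Suppose that
\begin{equation}\label{KT}
K>\frac M\delta+\frac{\delta b^2}{4\eta},\qquad
0<T<T_0:=\min\Big\{\frac{\eta}{2b},\ \frac1K,\ \frac{(b-8)^2}{6M}\Big\}.
\end{equation}
For $t\in[0,T)$ put $\tau:=T-t$, $\lambda:=\tau^2$ and
$a:=4b+\eta+2b\tau$. Then $32<a<M$, and
\[
\lp:=a\varphi,\qquad \lowq:=b\sigma-K
\]
satisfy $\cP(\lp,\lowq)<0$ and $\cQ(\lp,\lowq)<0$ in $[-1,1]\times(0,T)$.
\end{lemma}

\begin{proof}
The bounds on $a$ follow from $b>8$ and $2bT<\eta$. Since
$\lambda'=-2\tau$ and $\varphi\ge\sigma^2$, \eqref{Q} gives
\[
\cQ(\lp,\lowq)\le-\eta\sigma^2+\delta b\sigma+M-\delta K
\le\frac{\delta^2b^2}{4\eta}+M-\delta K<0.
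\]
Put $\xi:=\tau\sigma>0$. By \eqref{P} and $K\tau<1$,
\begin{align*}
\cP(\lp,\lowq)
&=-2b\varphi+12a\tau^3\sigma^4\big(1+K\tau-(b-8)\tau\sigma\big)\\
&\le\sigma^2\Big(-16+12a\tau\,\xi^2\big(2-(b-8)\xi\big)\Big).
\end{align*}
The quantity $\xi^2(2-(b-8)\xi)$ is positive only for $\xi<2/(b-8)$, so it
is at most $8/(b-8)^2$. Therefore
$\cP(\lp,\lowq)\le\sigma^2\big(-16+96MT/(b-8)^2\big)<0$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
With $\eta=(M-4b)/2$, let
\[
K:=\frac M\delta+\frac{\delta b^2}{4\eta}+\frac b{\varrho^2}
+\frac\Lambda{2\pi^2},
\]
and take $T_0$ from \eqref{KT}. For $T\in(0,T_0)$ let $(\lp,\lowq)$ be as
in Lemma~\ref{le:sub}. At $r=\pm1$ we have $\lp<M=p$ and
$\lowq<b-K<0=q$.

At $t=0$, where $\lambda=T^2$, \eqref{hyp:u} and continuity give
$p\ge M\varphi>\lp$ on $[-1,1]$. Likewise \eqref{hyp:w} gives
$\cA w_0\ge b\sigma$ for $|r|\le\varrho$, while
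$\cA w_0\ge0>b\sigma-b/\varrho^2$ for $\varrho\le|r|\le1$. Thus
\[
q(\cdot,0)=\cA w_0-\frac1{2\pi^2}\int_\Omega w_0\dd x
\ge b\sigma-\frac b{\varrho^2}-\frac\Lambda{2\pi^2}>\lowq(\cdot,0)
\quad\text{on }[-1,1].
\]
Moreover $r\lp_r+4\lp=12a\lambda^2\sigma^4>0$ by \eqref{identities}. In
view of Lemmas~\ref{le:system} and~\ref{le:sub}, we may apply
Lemma~\ref{le:contact} with $R=1$ to the pairs $(\lp,\lowq)$ and $(p,q)$.
At $r=0$ it yields
\[
u(0,t)=4p(0,t)>\frac{12a}{\lambda^2}>\frac{384}{(T-t)^4}
\quad\text{for }0\le t<\min\{T,\Tm\}.
\]
If $\Tm>T$, this contradicts the continuity of $u$ at $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:local} with $\varrho=1$,
$\Lambda=16\pi^2(1+\kappa+1/\kappa)$ and
\[
8<b<\min\Big\{\frac m{8\pi^2},\ 8\cdot\frac{1+2\kappa}{1+\kappa}\Big\}.
\]
Choose $T\in(0,T_0)$ with $b/(1+T^2)>8$, and set
\[
M^{(u)}(s):=\frac{ms(\sqrt s+3T^2)}{(\sqrt s+T^2)^3},\qquad
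M^{(w)}(s):=\frac{2\pi^2bs}{\sqrt s+T^2}.
\]
These functions vanish at $0$ and satisfy \eqref{ends}. Their derivatives
\[
\frac{3mT^4}{(\sqrt s+T^2)^4}\qquad\text{and}\qquad
\frac{\pi^2b}{\sqrt s+T^2}+\frac{\pi^2bT^2}{(\sqrt s+T^2)^2}
\]
are continuous, positive and decreasing on $[0,1]$. So both functions are
nonnegative, increasing, concave and of class $C^1([0,1])$. With $s=r^4$,
conditions \eqref{masses} and \eqref{concentration} are the hypotheses of
Theorem~\ref{thm:local}. Hence $\Tm\le T$, and $u$ blows up by
Proposition~\ref{prop:local}.
\end{proof}

\section{Global boundedness}\label{sec:bounded}

For $b<8$, formulas \eqref{P} and \eqref{Q} provide upper barriers. Steady
states have been used in this way for planar problems, for example
in~\cite{TW17}. By \eqref{mu} we have
$\mu\le\mu^\star:=\max\{\mu(0),4M/\delta\}$. Since
$0\le r^4\cA w\le\mu/4$, it follows that
\begin{equation}\label{qbound}
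-\frac{\mu^\star}4\le q\le\frac{\mu^\star}{4r^4}
\quad\text{in }(0,1]\times[0,\Tm).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
By hypothesis there is $N\in(0,32)$ with $r^4p\le N$ for $|r|\le\varrho$
and $t\in[0,\Tm)$. Fix $b\in(N/4,8)$ and
$K>\|w_0\|_{L^\infty(\Omega)}+\mu^\star/(4\varrho^4)$, and then
$r_1\in(0,\varrho)$ so small that
\[
\frac{8-b}{2r_1^2}>K,\qquad \frac b{r_1^4}>\|u_0\|_{L^\infty(\Omega)}.
\]
For $r>0$, the function $r^4\varphi$ increases with $r$ by
\eqref{identities}, and it tends to $1$ as $\lambda\downarrow0$. So there
is a constant $\lambda\in(0,r_1^2)$ with $4br^4\varphi>N$ for
$|r|\ge r_1$. Put $\overline p:=4b\varphi$ and $\overline q:=b\sigma+K$.

For $r_1\le|r|\le\varrho$ we have $p<\overline p$ at all times. For
$|r|\le r_1$ we have $\sigma\ge1/(2r_1^2)$, whence
$\overline p\ge b/r_1^4>p(\cdot,0)$ and, by \eqref{P},
\[
\cP(\overline p,\overline q)
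=48b\lambda^2\sigma^4\big((8-b)\sigma-K\big)>0.
\]
Also $\cQ(\overline p,\overline q)=\delta\overline q+M>0$ by \eqref{Q},
and $q<K<\overline q$ for $t=0$ and for $|r|=\varrho$. As
$rp_r+4p=u\ge0$, Lemma~\ref{le:contact} with $R=\varrho$ gives
$q<b/\lambda+K$ for $|r|\le\varrho$. Together with \eqref{qbound}, this
bounds $|\nabla v|=|rq|$ in $\Omega\times(0,\Tm)$.

The last step is standard. By~\cite[Lemma~1.3]{W10} there are $c,C>0$ such
that the Neumann heat semigroup satisfies
\[
\|e^{t\Delta}\nabla\cdot F\|_{L^\infty(\Omega)}
\le C(1+t^{-3/4})e^{-ct}\|F\|_{L^8(\Omega)}
\]
for $t>0$ and $F\in C^1(\overline\Omega;\mathbb R^4)$ with $F\cdot\nu=0$
on $\partial\Omega$. Let $H(t)$ be the maximum of $u$ over
$\overline\Omega\times[0,t]$. Duhamel's formula with $F=u\nabla v$ gives
\[
H(t)\le\|u_0\|_{L^\infty(\Omega)}+C'm^{1/8}H(t)^{7/8},
\]
with $C'$ independent of $t$. So $u$ is bounded, and $\Tm=\infty$ by
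Proposition~\ref{prop:local}.
\end{proof}

\section{Chemotactic collapse}\label{sec:collapse}

As in~\cite{MLL}, we combine Proposition~\ref{prop:bounded} with
regularity away from the origin.

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Let $\varrho\in(0,1)$. On $[\varrho/2,1]\times(0,\Tm)$ we have
$0\le p\le M/r^4$ and
\[
p_t=p_{rr}+(5/r+rq)p_r+4qp,\qquad p(1,t)=M,
\]
with bounded coefficients by \eqref{qbound}. Local $W^{2,1}_4$ estimates
and the parabolic Sobolev embedding
\cite[Chapter~IV, \S10, and Chapter~II, Lemma~3.3]{LSU} show that $p$ and
$p_r$ are uniformly H\"older continuous on $[\varrho,1]\times[\Tm/2,\Tm)$.
Hence $u=rp_r+4p$ converges as $t\uparrow\Tm$, locally uniformly in
$\overline\Omega\setminus\{0\}$, to a continuous function $f\ge0$. By
Fatou's lemma, $m_\star:=m-\int_\Omega f\dd x\ge0$. Conservation of mass
gives
\[
\lim_{t\uparrow\Tm}\int_{B_\varrho}u(\cdot,t)\dd x
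=m_\star+\int_{B_\varrho}f\dd x
\quad\text{for all }\varrho\in(0,1).
\]
With the uniform convergence outside each $B_\varrho$, this proves
$u(\cdot,t)\rightharpoonup m_\star\delta_0+f$.

If $m_\star<64\pi^2$, then
$\sup_{t_1<t<\Tm}\int_{B_\varrho}u(\cdot,t)\dd x<64\pi^2$ for some
$\varrho\in(0,1)$ and $t_1\in(0,\Tm)$. Since $u$ is bounded for $t\le t_1$,
the hypothesis of Proposition~\ref{prop:bounded} holds after decreasing
$\varrho$. This contradicts $\Tm<\infty$.
\end{proof}

\end{document}
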